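\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\mI}{m_\mathrm{I}}
\newcommand{\mB}{m_\mathrm{B}}
\newcommand{\vI}{v_\mathrm{I}}
\newcommand{\Fd}{F_\mathrm{drag}}
\begin{document}
\title{Dynamical Inertia of a Supersonic Impurity Resonantly Coupled to a Bose Condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Whether a fast impurity carries a dressing cloud that adds to its inertia is a basic question of polaron physics. A recent experiment on $^{40}$K atoms crossing a $^{23}$Na condensate at 36 times the sound speed inferred an eighteenfold enhancement near resonance. Here, we determine the time-dependent force on such an impurity exactly to first order in the bath density, for any scattering length, mass ratio, and external drive. The added mass follows in closed form. It vanishes on resonance at all frequencies below the collision energy. At the experimental launch speed, its low-frequency value is below 2\% of the bare mass for every coupling. For a heavy resonant impurity we also obtain the second-order drag, which lowers the force by at most 5\% for any three-body parameter and loss rate. Finally, we show that the time the condensate needs to sweep through the impurity cloud produces an apparent enhancement of the reported magnitude with no change of mass.
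\end{abstract}

\maketitle

A medium acts on an accelerated particle in two ways. It exerts a drag, and it stores momentum in a deformation that travels with the particle. The second effect is the origin of the polaron mass~\cite{LandauPekar}. When the motion is damped, the two can still be separated as the dissipative and reactive parts of the response to an applied force~\cite{FHIP}.

For an impurity in a Bose--Einstein condensate (BEC), the mass has been studied mainly at low velocity~\cite{Review,RathSchmidt,Yegovtsev}. At supersonic velocity, the drag is known at weak coupling~\cite{AP}, and quenches have been followed numerically with coherent-state trial functions~\cite{Drescher19,Seetharam}. The quench of a static impurity in an ideal BEC is solved exactly~\cite{Drescher21}. Large-momentum expansions give the energy and scattering rate of a fast atom~\cite{Nishida}, and momentum-dependent masses have been extracted from the dispersion of Fermi polarons~\cite{Hennebichler}. A dispersion, however, describes only atoms that have not yet scattered. It does not fix the mean acceleration of a damped impurity.

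Kim \textit{et al.}~\cite{Kim} recently measured this acceleration in a Na--K mixture. Near two Feshbach resonances it fell below a binary-collision prediction by a factor of up to 18. They proposed a polaronic increase of the dynamical inertia as the cause. To our knowledge, this inertia has not been calculated.

In this Letter, we calculate it at arbitrary coupling. High speed supplies a small parameter even on resonance, so the force can be expanded in the bath density while the impurity--boson interaction is kept to all orders. We obtain the added mass, the buildup of the force after the quench, and the leading three-body correction for a heavy impurity. All give small corrections under the conditions of Ref.~\cite{Kim}. We then identify a geometric effect with the size of the observed one. Derivations are collected in the Supplemental Material (SM).

Consider an impurity of mass $\mI$ moving with velocity $\mathbf u$ through a uniform BEC of density $n$ and atomic mass $\mB$. The interaction has zero range and scattering length $a$. With $\mu$ the reduced mass, define
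\begin{equation}
k=\frac{\mu u}{\hbar},\quad E=\frac{\mu u^2}{2},\quad \eta=ka,\quad \epsilon=\frac{4\pi n}{k^3}.
\end{equation}
Independent collisions give the drag~\cite{Kim}
\begin{equation}
\Fd=\frac{4\pi\hbar^2n}{\mu}\frac{\eta^2}{1+\eta^2}.
\label{eq:drag}
\end{equation}
The expansion parameter $\epsilon$ equals $1/k\ell$, where $\ell$ is the resonant mean free path. At the launch speed $v_0=58.9\,$mm/s of the experiment, $\epsilon=0.050$.

To probe the inertia, we apply a uniform force $\mathbf F_\mathrm{ext}(t)$ to the impurity. Let $\mathbf X(t)$ be its trajectory without the bath. The term of first order in $n$ involves one boson at a time, so it does not depend on the boson--boson interaction. It reduces exactly to a particle of mass $\mu$ scattered by a point center moving along $\mathbf X(t)$. In units $\hbar=\mu=1$, which we use wherever $\hbar$ and $\mu$ are not shown, the force exerted by the bath is
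\begin{equation}
\mathbf F(t)=4\pi n\re\left[q^*(t)\,\mathbf b(t)\right],
\label{eq:force}
\end{equation}
where
\begin{align}
-\frac{q(t)}{a}&=1+\mathcal K\big[e^{i\Delta^2/2\tau}q(t-\tau)\big],\label{eq:q}\\
\mathbf b(t)&=-i\dot{\mathbf X}+i\mathcal K\Big[\Big(\frac{\boldsymbol\Delta}{\tau}-\dot{\mathbf X}\Big)e^{i\Delta^2/2\tau}q(t-\tau)\Big].\label{eq:b}
\end{align}
Here $\boldsymbol\Delta=\mathbf X(t)-\mathbf X(t-\tau)$, $\dot{\mathbf X}$ is taken at time $t$, $q=0$ before the quench, and
\begin{equation}
\mathcal K[h]=\frac{1}{\sqrt{2\pi i}}\int_0^\infty\frac{d\tau}{\tau^{3/2}}\,[h(\tau)-h(0)].
\end{equation}
Equation~\eqref{eq:q} is the known charge equation of a moving point interaction~\cite{DFT}. Equations~\eqref{eq:force} and \eqref{eq:b} turn it into a force law with full memory.

We first add a small oscillation $\mathbf d\,e^{-i\omega t}+\mathrm{c.c.}$ to uniform motion. The stationary change of the force is $\mathsf Z(\omega)\mathbf d\,e^{-i\omega t}+\mathrm{c.c.}$, with
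\begin{equation}
\frac{Z_{ij}}{2\pi n}=u_iu_j\,(f_++f_-^*-f-f^*)+\frac{i\delta_{ij}}{3}|f|^2(\kappa_+^3-\kappa_-^{*3}).
\label{eq:Z}
\end{equation}
The scattering amplitude at energy $\Omega$ is $f(\Omega)=-1/(a^{-1}+i\kappa)$, with $\kappa=\sqrt{2\Omega+i0}$. We write $f=f(E)$, and the subscripts $\pm$ denote $\Omega=E\pm\omega$. The added-mass tensor is $\re\mathsf Z/\omega^2$.

For $\hbar|\omega|<E$ both $\kappa_\pm$ are real, and the second term of Eq.~\eqref{eq:Z} is imaginary. The added mass is therefore purely longitudinal. Inserting $\re f(\Omega)=-a/(1+2\Omega a^2)$ gives our central result,
\begin{equation}
\delta m(\omega)=-\frac{4\mu\epsilon\,\eta^5}{(1+\eta^2)\left[(1+\eta^2)^2-\eta^4(\hbar\omega/E)^2\right]}.
\label{eq:mass}
\end{equation}
It is positive for $a<0$ and negative for $a>0$. On resonance it is zero throughout the band $\hbar|\omega|<E$, because the scattering amplitude is then purely imaginary.

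At low frequency the magnitude peaks at $\eta^2=5$. Hence, for every scattering length and mass ratio,
\begin{equation}
|\delta m(0)|\le\frac{25\sqrt5}{54}\,\mu\epsilon\simeq1.04\,\mu\epsilon.
\label{eq:bound}
\end{equation}
A sudden quench to $a>0$ also creates dimers. Their contribution vanishes on resonance, and the total still obeys Eq.~\eqref{eq:bound} (SM). At the experimental launch speed the bound is $0.019\,\mI$. The enhancement reported in Ref.~\cite{Kim} is about 900 times larger. It also has a different shape, since it peaks on resonance and is positive on both sides.

The acceleration could also be low because the force builds up slowly after the quench. We solve Eq.~\eqref{eq:q} for this case as well. On resonance the magnitude of the first-order force is $F(t)=\Fd\re\operatorname{erf}\sqrt{-iEt/\hbar}$. For all $a\ne0$ and all $t>0$,
\begin{equation}
\left|\frac{1}{\Fd}\int_0^tF(t')\,dt'-t\right|<2.7\,\frac{\hbar}{E}.
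\label{eq:delay}
\end{equation}
In the experiment, forming the dressing cloud thus shifts the velocity trace by less than $7\,\mu$s.

Correlations between bosons enter at the next order in $n$. For a heavy impurity, their short-distance part is a contact interaction between two bosons at the impurity~\cite{Shi,Levinsen}. On resonance this interaction gives
\begin{equation}
\frac{F}{\Fd}=1-\frac{\epsilon}{2}\,(1-\re S_3)+\dots,
\label{eq:three}
\end{equation}
where $S_3$ is the $S$-matrix element of the three-body channel. Since $|S_3|\le1$, this term lowers the force by at most $\epsilon$, whatever the three-body parameter or recombination rate.

The first-order force is also insensitive to a finite deceleration. For uniform deceleration on resonance, Eqs.~\eqref{eq:force}--\eqref{eq:b} give
\begin{equation}
\frac{F}{\Fd}=1-12\lambda^2+\dots,\qquad\lambda=\frac{\hbar\dot u}{\mu u^3}.
\label{eq:nonlinear}
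\end{equation}
The absence of a linear term agrees with $\delta m=0$. The drag itself produces $|\lambda|=\epsilon\mu/\mI=0.018$, which is a correction of 0.4\%.

These results have two limits. First, the density expansion is taken at fixed $t$ or $\omega$, so it describes intervals shorter than the collision time. Repeated collisions are summed, at leading order in $\epsilon$, by the Boltzmann equation with the bare mass (SM). The parameter $\epsilon$ grows as the impurity slows and reaches unity at $u=0.37v_0$. We make no claim about this late stage, in which a heavy polaron may form. Second, we have not computed the coefficient in Eq.~\eqref{eq:three} at finite mass ratio. Equations~\eqref{eq:mass}--\eqref{eq:delay} hold at any mass ratio.

We now turn to what the experiment measures. There the bath is launched at $v_0$ and the impurities acquire a mean velocity $\vI(t)$. With $w=1-\vI/v_0$, the quantity analyzed in Ref.~\cite{Kim} can be written as
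\begin{equation}
Y=t_*\left[1-w+\frac{1/w-1}{\eta_0^2}\right],\qquad t_*=\frac{\mI\mu v_0}{4\pi\hbar^2n},
\label{eq:Y}
\end{equation}
where $\eta_0=\mu v_0a/\hbar$. Equation~\eqref{eq:drag} in a uniform bath gives $Y=t$, and the apparent mass ratio is defined as $1/s$, with $s=dY/dt$. On resonance $Y=t_*\vI/v_0$ and $t_*=68\,\mu$s. The value $1/s=18$ thus means that the cloud picks up the speed $v_0$ on a time scale of $1.2\,$ms. During this time the bath travels $73\,\mu$m.

Most of the impurities were placed ahead of the condensate~\cite{Kim}, and none of these can accelerate before the bath arrives. This imposes a bound that does not depend on the force law. Take a rigid bath and independent impurities that start outside it, at rest along the launch axis $x$, and neglect the axial trap force. Let $P(x,\zeta)$ be their normalized initial distribution, with $\zeta$ the transverse variables.

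By translation invariance, an impurity starting at $x$ has mean velocity $v_0h_\zeta(t-x/v_0)$. We assume that $h_\zeta$ rises monotonically from zero to at most one. Then
\begin{equation}
\dot v_\mathrm{I}=v_0\int d\zeta\,dx\,P(x,\zeta)\,h_\zeta'(t-x/v_0)\le\frac{v_0^2}{L},
\end{equation}
where $1/L=\int d\zeta\max_xP(x,\zeta)$ defines the cloud length. On resonance it follows that
\begin{equation}
\frac1s\ge\frac{L}{v_0t_*}=\frac{L}{4.03\,\mu\mathrm m}.
\label{eq:sweep}
\end{equation}
This holds even if every impurity is picked up instantly.

For a classical trapped gas, $L=\sqrt{2\pi k_\mathrm BT/\mI}/\omega_x$, where $\omega_x$ lies between the two in-plane eigenfrequencies. The published temperature and frequencies give $L=72$--$167\,\mu$m, or $L/v_0t_*=18$--$42$, with no fitted parameter. The coincidence of the lower end with the reported value should not be overinterpreted. The axis is probably closer to the weak direction, while impurities that overlap the bath initially add a prompt step that raises a fitted slope. Geometry accounts for the magnitude to within a factor of about two. It also explains why the effect appears at both resonances and for both signs of $a$.

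A second published number provides a check. At $a=-1000a_0$ and $t=1\,$ms, the kinetic energy quoted in Ref.~\cite{Kim} corresponds to $\vI=36\,$mm/s. The uniform-bath model gives $52\,$mm/s. A flat cloud whose length is fixed by $1/s=18$ gives $33\,$mm/s with the bare mass (SM). These comparisons use only values quoted in the text of Ref.~\cite{Kim}. We have not refitted the measured traces.

In summary, we have obtained the dynamical inertia of a supersonic Bose polaron in closed form, at leading order in the density and for any coupling and mass ratio. It is bounded by $1.04\,\mu\epsilon$ and vanishes on resonance. Neither this inertia nor the other corrections computed here approach the reported factor of 18, whereas the finite size of the impurity cloud does.

Looking ahead, the two interpretations can be told apart in the existing apparatus. A sweep-limited value of $1/s$ is proportional to the length of the impurity cloud. If all impurities start inside the condensate, the initial slope, resolved within $t_*$, should return to near unity on resonance. The added mass of Eq.~\eqref{eq:mass} is best sought near $|ka|=\sqrt5$ at a lower launch speed, where it grows as $u^{-3}$ and reverses sign with $a$.

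\appendix
\clearpage
\section{SUPPLEMENTAL MATERIAL}

\subsection{Values of parameters}

From Ref.~\cite{Kim} we take $n=9.9\,\mu\mathrm m^{-3}$, $v_0=58.9\,$mm/s, the sound speed $c=1.62\,$mm/s, $T=64\,$nK, and in-plane K trap frequencies of $20.3$ and $8.7\,$Hz. The masses give $\alpha\equiv\mu/\mI=0.365$. At $u=v_0$ we then have $k=13.5\,\mu\mathrm m^{-1}$, $\ell=1.47\,\mu$m, $\hbar/E=2.51\,\mu$s, and $v_0t_*=\ell/\alpha=4.03\,\mu$m. The Bohr radius is denoted by $a_0$.

\subsection{Derivation of the force law}

For $N$ condensed bosons in a volume $\mathcal V$, each boson contributes a two-body term of order $1/\mathcal V$ to the mean force. Connected terms involving two bosons are of order $N^2/\mathcal V^2$. The coefficient of $n$ is therefore the two-body force for an incident wave of unit density.

The center of mass separates because the external force is uniform. The relative coordinate $\mathbf r=\mathbf x_\mathrm B-\mathbf x_\mathrm I$ evolves under
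\begin{equation}
H=\frac{p^2}{2\mu}+V(r)+\mu\ddot{\mathbf X}\cdot\mathbf r,\qquad\ddot{\mathbf X}=\frac{\mathbf F_\mathrm{ext}}{\mI}.
\end{equation}
The initial wave function is $\phi=e^{-i\mathbf u\cdot\mathbf r}$, and $\mathbf F=n\int|\phi|^2\nabla V$. Impurity recoil is fully contained in $\mu$.

Up to a global phase, $\phi(\mathbf r)=e^{-i\dot{\mathbf X}\cdot\mathbf r}\psi(\mathbf r+\mathbf X)$, where $\psi$ starts from 1 and evolves in the moving potential $V(\mathbf x-\mathbf X)$. At zero range,
\begin{equation}
i\partial_t\psi=-\tfrac12\nabla^2\psi-2\pi q(t)\,\delta(\mathbf x-\mathbf X).
\end{equation}
The free propagator $(2\pi i\tau)^{-3/2}e^{ix^2/2\tau}$ gives
\begin{align}
\phi={}&e^{-i\dot{\mathbf X}\cdot\mathbf r}+\int_0^\infty\frac{d\tau\,e^{ir^2/2\tau}}{\sqrt{2\pi i}\,\tau^{3/2}}\nonumber\\
&\times e^{i\mathbf r\cdot(\boldsymbol\Delta/\tau-\dot{\mathbf X})}e^{i\Delta^2/2\tau}q(t-\tau).
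\end{align}
The integral on the first line alone equals $1/r$, and $\boldsymbol\Delta/\tau-\dot{\mathbf X}=O(\tau)$. Subtracting the value of the second line at $\tau=0$ and expanding in $\mathbf r$, we find
\begin{equation}
\phi=\frac qr+\phi_0+\mathbf b\cdot\mathbf r+\phi_1r+o(r).
\end{equation}
Here $\phi_0$ is the right side of Eq.~\eqref{eq:q}, $\mathbf b$ is given by Eq.~\eqref{eq:b}, and $\phi_1$ is independent of direction. The Bethe--Peierls condition $\phi_0=-q/a$ is Eq.~\eqref{eq:q}.

The force is the momentum flux into a small sphere around the impurity. The flux tensor is
\begin{equation}
T_{ij}=\re(\partial_i\phi^*\partial_j\phi)-\tfrac14\delta_{ij}\nabla^2|\phi|^2.
\end{equation}
Isotropic terms give no net flux, and as $r\to0$ only the cross term of $q/r$ with $\mathbf b\cdot\mathbf r$ survives. Write $\mathbf B=\re(q^*\mathbf b)$. The first term of $T_{ij}\hat r_j$ contributes $-[\hat r_i(\mathbf B\cdot\hat{\mathbf r})+B_i]/r^2$. The second contributes $\hat r_i(\mathbf B\cdot\hat{\mathbf r})/r^2$, because $\nabla^2\hat{\mathbf r}=-2\hat{\mathbf r}/r^2$. The inward flux is thus $4\pi\mathbf B$, which proves Eq.~\eqref{eq:force}.

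The calculations below use
\begin{equation}
\mathcal K[\tau^je^{i\Omega\tau}]=(-i\partial_\Omega)^j\,i\kappa,
\label{eq:moments}
\end{equation}
which follows from $\Gamma(-\tfrac12)=-2\sqrt\pi$. For stationary uniform motion it gives $q=f$ and $\mathbf b=-i\mathbf u$. Then $\mathbf F=-4\pi n\,\mathbf u\im f$, which reproduces Eq.~\eqref{eq:drag}.

\subsection{Derivation of the added mass}

Let $\mathbf X=\mathbf ut+\delta\mathbf X$ with $\delta\mathbf X=\mathbf de^{-i\omega t}+\mathrm{c.c.}$ The drive creates sidebands at $E\pm\omega$, as in laser-assisted scattering from a zero-range potential~\cite{Berson}. To first order in $\mathbf d$,
\begin{equation}
\Delta^2/2\tau=E\tau+\mathbf u\cdot[\delta\mathbf X(t)-\delta\mathbf X(t-\tau)].
\end{equation}
The function $Q=e^{-i\mathbf u\cdot\delta\mathbf X}q$ therefore obeys
\begin{equation}
Q/a+\mathcal K[e^{iE\tau}Q(t-\tau)]=-e^{-i\mathbf u\cdot\delta\mathbf X}.
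\end{equation}
This equation is diagonal in frequency. Solving it with Eq.~\eqref{eq:moments} gives
\begin{equation}
\delta q=-i\mathbf u\cdot\left[(f_+-f)\mathbf de^{-i\omega t}+(f_--f)\mathbf d^*e^{i\omega t}\right].
\end{equation}
Integrating Eq.~\eqref{eq:moments} with $j=0$ over $\Omega$ gives $\mathcal K[e^{iE\tau}(1-e^{\pm i\omega\tau})/\tau]=(\kappa_\pm^3-k^3)/3$. Equation~\eqref{eq:b} then yields
\begin{align}
\delta\mathbf b={}&\frac{if}{3}\left[(\kappa_+^3-k^3)\mathbf de^{-i\omega t}+(\kappa_-^3-k^3)\mathbf d^*e^{i\omega t}\right]\nonumber\\
&-i(1+ikf)\,\delta\dot{\mathbf X}.
\end{align}
The last term drops out of $\re(f^*\delta\mathbf b)$, since $1+ikf=-f/a$. The $e^{-i\omega t}$ component of
\begin{equation}
\delta\mathbf F=2\pi n\left(-i\mathbf u\,\delta q^*+f^*\delta\mathbf b+\mathrm{c.c.}\right)
\end{equation}
is Eq.~\eqref{eq:Z}. As a check, its term linear in $\omega$ reproduces the velocity derivative of $-4\pi n\,\mathbf u\im f$.

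For $|\omega|<E$,
\begin{equation}
\re(f_++f_--2f)=\frac{-8\omega^2a^5}{(1+\eta^2)[(1+\eta^2)^2-4\omega^2a^4]}.
\end{equation}
Multiplying by $2\pi nk^2/\omega^2$ gives Eq.~\eqref{eq:mass}. The maximum of $|\eta|^5/(1+\eta^2)^3$ is $25\sqrt5/216$, which gives Eq.~\eqref{eq:bound}.

The static tensor is $2\pi n\,u_iu_j\re f''$, where primes denote energy derivatives. The curvature of the on-shell energy shift $-2\pi n\re f$~\cite{RathSchmidt,Nishida} would give an extra term $2\pi n\,\delta_{ij}\re f'$. The dynamical mass is therefore distinct from the mass of the dispersion.

After a sudden quench to $a>0$, the dimer state $e^{-r/a}/(r\sqrt{2\pi a})$ is occupied with probability
\begin{equation}
p_\mathrm d=\frac{8\pi na^3}{(1+\eta^2)^2}=\frac{2\epsilon\eta^3}{(1+\eta^2)^2}.
\end{equation}
Its interference with the scattering state oscillates at the frequency $E+1/2a^2$ and averages out. Under a drive slow compared with its binding energy, the dimer responds with mass $\mI+\mB$. This changes the mean inverse mass by $-p_\mathrm d\mu/\mI^2$, which is an isotropic added mass $\mu p_\mathrm d$. The longitudinal total becomes $2\mu\epsilon\,\eta^3(1-\eta^2)/(1+\eta^2)^3$. Both this total and $\mu p_\mathrm d$ are at most $3\sqrt3\,\mu\epsilon/8$ in magnitude, within Eq.~\eqref{eq:bound}.

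\subsection{Force after the quench}

Without an external force, $\mathbf b=-i\mathbf u$ at all times, so $F(t)/\Fd=\im q(t)/\im f$. Equation~\eqref{eq:q} becomes a convolution, with solution
\begin{equation}
q(t)=\int\frac{d\nu}{2\pi}\,e^{-i\nu t}\,\frac{i\,f(E+\nu)}{\nu+i0}.
\end{equation}
The case $u=0$ was solved in Ref.~\cite{Drescher21}. On resonance $f=i/\kappa$, and the integral is $(i/k)\operatorname{erf}\sqrt{-iEt}$.

Integrating over time supplies another factor $i/(\nu+i0)$. We close the contour in the lower half plane, with the branch cut along $\Omega=-iy$, $y>0$. There are three contributions.

(i) The double pole gives $tf+if'$. Its imaginary part divided by $\im f$ is
\begin{equation}
t+\frac{\re f'}{\im f}=t+\frac{\eta}{E(1+\eta^2)}.
\end{equation}
The offset is minus the Wigner delay~\cite{Wigner}, and its magnitude is at most $1/2E$.

(ii) For $a>0$, $f$ has a pole at $\Omega=-1/2a^2$ with residue $-1/a$. Its contribution divided by $\im f$ has modulus $2\eta/[E(1+\eta^2)]\le1/E$.

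(iii) The discontinuity of $f$ across the cut is $2i\kappa a^2/(1+\kappa^2a^2)$. With $x=y/E$, the cut contribution divided by $\im f$ has modulus at most
\begin{equation}
\frac{1}{\pi E}\int_0^\infty\frac{dx\,\sqrt x}{1+x^2}\,\frac{1+\eta^2}{\sqrt{1+\eta^4x^2}}.
\end{equation}
By the Cauchy--Schwarz inequality, $1+\eta^2\le\sqrt{1+\eta^4x^2}\sqrt{1+x^{-2}}$. The expression is thus bounded by
\begin{equation}
\frac{1}{\pi E}\int_0^\infty\frac{dx}{\sqrt{x(1+x^2)}}=\frac{\Gamma(1/4)^2}{2\pi^{3/2}E}<\frac{1.19}{E}.
\end{equation}
Adding the three bounds proves Eq.~\eqref{eq:delay}.

\subsection{Second order in the density}

We take $\mI\to\infty$ and $1/a=0$, and work in the impurity frame. Let $\hat q$ be the coefficient of $1/r$ in the boson field. Expanding the field in scattering states gives
\begin{equation}
\hat q=\int_0^\infty d\Omega\,\sqrt{\rho(\Omega)}\,\hat\beta_\Omega,\qquad\rho=\frac{\kappa|f(\Omega)|^2}{2\pi^2}=\frac{1}{2\pi^2\kappa},
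\end{equation}
with $[\hat\beta_\Omega,\hat\beta^\dagger_{\Omega'}]=\delta(\Omega-\Omega')$. The retarded propagator of $\hat q$ is $-f(\Omega)/2\pi$. The incident condensate gives $\langle\hat q\rangle=q_0\equiv\sqrt n f$.

We describe the interaction of two bosons at the impurity by the contact term $\frac U2\hat q^{\dagger2}\hat q^2$. This is the form taken by blockade at a heavy impurity~\cite{Shi,Levinsen}. Recombination is included through $\im U\le0$, in which case we compute the force on surviving impurities. Boson--boson scattering away from the impurity is omitted, as it carries a further factor $ka_\mathrm{BB}\simeq0.04$, with $a_\mathrm{BB}$ the boson--boson scattering length.

The contact term acts only on $s$ waves. The $p$-wave amplitude therefore keeps its free value $-i\sqrt n\,\mathbf u$, and the momentum flux gives $F=4\pi\sqrt n\,k\im\langle\hat q\rangle$. In the stationary state, the Heisenberg equation gives
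\begin{equation}
\langle\hat q\rangle=q_0-\frac{f}{2\pi}\,U\langle\hat q^\dagger\hat q^2\rangle.
\end{equation}
To lowest order in $n$, $\langle\hat q^\dagger\hat q^2\rangle=q_0^*\langle\hat q^2\rangle$. The pair amplitude obeys the two-boson equation $\langle\hat q^2\rangle=q_0^2+U\Pi\langle\hat q^2\rangle$, where
\begin{align}
\Pi&=\int_0^\Lambda\frac{D\,d\Omega}{2E-\Omega+i0},\\
D&=\int_0^\Omega\rho(\Omega')\rho(\Omega-\Omega')\,d\Omega'=\frac{1}{8\pi^3}.
\end{align}
Hence $U\langle\hat q^2\rangle=T_3q_0^2$, with $T_3=(U^{-1}-\Pi)^{-1}$. The cutoff $\Lambda$ is absorbed into $\re U^{-1}$, which sets the three-body parameter.

Define $S_3=1-2\pi iDT_3$. Because $\im T_3^{-1}\ge\pi D$, we have $|S_3|\le1$. Also, $\im T_3=-4\pi^2(1-\re S_3)$. With $f=i/k$,
\begin{equation}
\langle\hat q\rangle=\frac{i\sqrt n}{k}+\frac{n^{3/2}T_3}{2\pi k^4},
\end{equation}
and the imaginary part gives Eq.~\eqref{eq:three}.

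\subsection{Effect of a finite deceleration}

Let $u=gt$ with $g<0$ and $t<0$, and define $\theta=g^2t^3/6$. Then, exactly,
\begin{equation}
\frac{\Delta^2}{2\tau}=\theta(t)-\theta(t-\tau)-\frac{g^2\tau^3}{24},\qquad\frac\Delta\tau-\dot X=-\frac{g\tau}{2}.
\end{equation}
Equations~\eqref{eq:q} and \eqref{eq:b} become convolutions for $e^{-i\theta}q$. On resonance their solution is
\begin{equation}
q=e^{i\theta}A(i\partial_t)e^{-i\theta},\qquad b=-iu+e^{i\theta}C(i\partial_t)e^{-i\theta}.
\end{equation}
Through order $g^2$, Eq.~\eqref{eq:moments} gives
\begin{equation}
A(\Omega)=\frac i\kappa\Big(1-\frac{g^2}{8\kappa^6}\Big),\qquad C(\Omega)=\frac{g}{2\kappa^2}.
\end{equation}
We expand about $\Omega=\dot\theta=E$, using $\ddot\theta=gu$ and $\dddot\theta=g^2$:
\begin{equation}
e^{i\theta}Ae^{-i\theta}=A+\frac{igu}{2}A''-\frac{g^2}{6}A'''-\frac{g^2u^2}{8}A''''+\dots
\end{equation}
The same formula applies to $C$. With $\lambda=g/u^3$, the asymptotic series are
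\begin{align}
q&=\frac iu\Big(1+\frac{3i}{2}\lambda-\frac{43}{4}\lambda^2+\dots\Big),\\
b&=-iu\Big(1+\frac i2\lambda-2\lambda^2+\dots\Big).
\end{align}
Thus $\re(q^*b)=-(1-12\lambda^2+\dots)$, which is Eq.~\eqref{eq:nonlinear}.

\subsection{Effect of the speed of sound}

A slow impurity owes much of its added mass to phonons. We check that this contribution is of higher order in $n$ at supersonic speed. For a heavy impurity at second order in $a$, Bogoliubov linear response gives
\begin{equation}
Z_{ij}=-4\pi^2a^2n\!\int\!\frac{d^3p}{(2\pi)^3}\,p_ip_j\left[\chi(\mathbf p\cdot\mathbf u+\omega)-\chi(\mathbf p\cdot\mathbf u)\right],
\end{equation}
with $\chi(\Omega)=p^2/[(\Omega+i0)^2-c^2p^2-p^4/4]$. The static added mass is $-\partial^2\mathcal E/\partial u_i\partial u_j$, where
\begin{align}
\mathcal E&=2\pi^2a^2n\int\frac{d^3p}{(2\pi)^3}\Big[\re\chi(\mathbf p\cdot\mathbf u)+\frac{4}{p^2}\Big]\nonumber\\
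&=2\pi na^2\int_{-1}^1dx\,\re\sqrt{c^2-u^2x^2}.
\end{align}
At $u=0$ this gives $\delta m_0=4\pi na^2/3c$, the induced mass of Ref.~\cite{AP}. For $u>c$ we have $\mathcal E=\pi^2na^2c^2/u$, so the longitudinal mass is $-\frac{3\pi}{2}(c/u)^3\delta m_0$. This is of order $n^2$, since $c^2\propto n$. At the launch speed its magnitude is $10^{-4}\,\delta m_0$.

\subsection{Effect of repeated collisions}

Random recoils broaden the velocity distribution, which Eq.~\eqref{eq:Y} ignores. In the linear Boltzmann equation, an impurity in a cold uniform bath jumps at the rate $\Gamma=\Fd/\mu u$ to
\begin{equation}
\mathbf u'=(1-\alpha)\mathbf u+\alpha u\,\hat{\mathbf n},
\end{equation}
with $\hat{\mathbf n}$ isotropic. These are the kinematics of neutron moderation~\cite{Marshak}. For $\mI>\mB$, the angular average is $\langle u'\rangle/u=1-\alpha+\alpha^2/[3(1-\alpha)]$.

On resonance the mean rate of loss of speed is therefore independent of $u$:
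\begin{equation}
\Gamma\,(u-\langle u'\rangle)=\frac{v_0}{t_*}\Big(1-\frac{\mB}{3\mI}\Big).
\end{equation}
The total loss cannot exceed $v_0$. By optional stopping, the mean time to fall below any given positive speed is at most $t_*/(1-\mB/3\mI)=85\,\mu$s. Velocity broadening in a uniform bath thus does not produce the observed millisecond time scale.

\subsection{Effect of the cloud geometry away from resonance}

Take a flat impurity cloud of length $L$ directly ahead of a sharp bath front. After entry, each impurity obeys Eq.~\eqref{eq:drag} with its bare mass. Its relative speed is then $v_0\bar w(t')$, where $t'$ is the time since entry and $\bar w$ solves $Y(\bar w)=t'$. Averaging over entry times gives, for $t<L/v_0$,
\begin{align}
\vI(t)&=\frac{v_0^2}{L}\int_0^t[1-\bar w(t')]\,dt'\nonumber\\
&=\frac{v_0^2}{L}\left\{t-t_*\left[\frac{1-\bar w(t)^2}{2}-\frac{\ln\bar w(t)}{\eta_0^2}\right]\right\}.
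\end{align}
On resonance $\bar w=0$ for $t>t_*$, and this model saturates Eq.~\eqref{eq:sweep}. The value $1/s=18$ fixes $L=72.6\,\mu$m.

At $a=-1000a_0$ and $t=1\,$ms, we have $\eta_0^2=0.513$, $t/t_*=14.6$, and $\bar w=0.124$. The formula gives $\vI=33\,$mm/s, while the uniform bath gives $v_0(1-\bar w)=52\,$mm/s. The kinetic energy $k_\mathrm B\times3.2\,\mu$K quoted in the supplement of Ref.~\cite{Kim} corresponds to $36\,$mm/s.

For finite $a$ and $t>L/v_0$, the mean $w$ lies between $\bar w(t)$ and $\bar w(t-L/v_0)$. Hence $t-L/v_0\le Y\le t$. Sweeping then adds only a bounded offset to a long trace, consistent with the observed $s\simeq1$ at weak coupling.

Long traces at stronger coupling have a separate bias, because $Y$ is singular at $w=0$. At $a=-1500a_0$, where the fit extended to $4\,$ms, $Y=4\,$ms would require $v_0-\vI=0.9\,$mm/s. The measured mean bath speed is itself $2.2\,$mm/s below $v_0$~\cite{Kim}. A residual difference $v_0-\vI$ of that size caps $Y$ at $1.6\,$ms. This bias also raises $1/s$, and it grows with $|a|$.

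\end{document}
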